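\documentclass{amsart}
\usepackage{amssymb}

\title{Post-critically finite rational functions in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Ingram has shown that a family of post-critically finite (PCF) polynomials of degree $d$ in characteristic $p$ has dimension at most $\lfloor d/p\rfloor$, and has asked what happens for rational functions. We answer this up to an absolute additive constant. With $N(d)=\lfloor d/p\rfloor+\lfloor (d-1)/p\rfloor$, every PCF family in the moduli space of rational functions of degree $d$ has dimension at most $N(d)+43$, and infinitely many have dimension $N(d)$. The constant can be dropped when $p=2$, and also when some tame fixed point has zero or transcendental multiplier. A refinement of the last statement contains Ingram's bound.
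\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$. A separable rational function $f\in k(z)$ of degree $d\geq2$ is \emph{post-critically finite} (PCF) if all of its critical points are preperiodic. As in~\cite{Ingram}, inseparable maps also count as PCF. A \emph{PCF family} is an irreducible closed subvariety of the moduli space $\M_d$ of rational functions of degree $d$ whose generic point is PCF. Recall that $\dim\M_d=2d-2$.

Over $\CC$, Thurston's theorem~\cite{DH} implies that the only PCF families of positive dimension are the curves of flexible Latt\`es maps. In characteristic $p$ there are many more. Ingram~\cite{Ingram} proved that the largest dimension of a PCF family of \emph{polynomials} is $\lfloor d/p\rfloor$. He asked~\cite[Question~4]{Ingram} for the corresponding maximum for rational functions, and for the largest value that occurs with arbitrarily long critical orbits. Both turn out to be $2d/p+O(1)$, uniformly in $p$ and $d$. Put
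\[
N(d)=\left\lfloor\frac dp\right\rfloor+\left\lfloor\frac{d-1}p\right\rfloor .
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$. Every PCF family in $\M_d$ has dimension at most $N(d)+43$. There are infinitely many PCF families of separable maps of dimension $N(d)$, and their generic members have arbitrarily long critical orbits.
\end{theorem}

It is convenient to work with one map at a time. Let $\tau(f)$ be the transcendence degree over $\FF_p$ of the field of moduli of $f$. A condition on a single fixed point removes the constant.

\begin{theorem}\label{thm:pointwise}
Let $f\in k(z)$ be PCF of degree $d\geq2$.
\begin{enumerate}
\item We have $\tau(f)\leq N(d)+43$.
\item Suppose that $f$ is separable and has a fixed point whose multiplier is zero or transcendental over $\FF_p$. Let $e$ be the local degree there, and suppose that $p\nmid e$ or $e=d$. Then
\[
\tau(f)\leq N(d)-\left\lfloor\frac{e-1}p\right\rfloor .
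\]
\end{enumerate}
For all $p$ and $d$, some map as in \textup{(2)}, over a suitable field, has $\tau(f)=N(d)$.
\end{theorem}

The case $e=d$ is that of polynomials, and there (2) reads $\tau(f)\leq\lfloor d/p\rfloor$, which is Ingram's bound. In characteristic $2$, where $N(d)=d-1$, the question has a complete answer.

\begin{theorem}\label{thm:char2}
Let $p=2$. Every PCF family in $\M_d$ has dimension at most $d-1$, and every PCF family of separable maps is contained in one of dimension exactly $d-1$.
\end{theorem}

We know of no earlier bound of this kind for rational functions with $d\geq p$. Benedetto, Ingram, Jones and Levy~\cite{BIJL} used attracting cycles to show that the multipliers of a PCF map are algebraic over $\FF_p$ when $p>d$, and deduced rigidity for $d=2<p$. Levy~\cite{Levy} studied tamely ramified maps with a superattracting cycle by grading the ring of coefficients. In the other direction, Faber's maps with a unique critical point~\cite{FaberUni} already give PCF families of dimension about $2d/p$ when $d\equiv0,1\pmod p$.

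The proof of Theorem~\ref{thm:pointwise}(2) follows the plan of~\cite{Ingram}, which is to degenerate $f$, using the principal ideal theorem, to a map in a ``critical nullcone''. We degenerate so that the chosen fixed point is attracting. The new difficulty is that the numerator and denominator may acquire common roots, called holes. We show that a hole can carry a parameter only if it lowers the degree by at least $p$. The remaining parameters are counted by a tangent space computation of the kind familiar from the deformation theory of covers (compare~\cite{Osserman,Eberhart}). A similar argument applies to a cycle of period $\ell$, with a loss linear in $\ell$. If instead a fixed point has nonzero algebraic multiplier, we degenerate to a PCF map of lower degree. Either the degree falls far enough for an induction, or we find a cycle of period at most $8$ to which the previous argument applies.

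For odd $p$ we have not been able to remove the constant $43$, which comes from the method. It cannot simply be replaced by $0$, because flexible Latt\`es maps of degree $d<p$ have $\tau(f)=1$ while $N(d)=0$.

\begin{question}
Is $\tau(f)\leq\max\{1,N(d)\}$ for every PCF map of degree $d$?
\end{question}

By the results above, a counterexample would have $p$ odd, and the multiplier at each fixed point of local degree prime to $p$ would be a root of unity.

Section~\ref{sec:holes} contains the non-archimedean tools. Section~\ref{sec:nullcone} treats cycles with zero or transcendental multiplier, and Section~\ref{sec:algebraic} treats fixed points with nonzero algebraic multiplier. The examples are in Section~\ref{sec:max}, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Absolute values and holes}\label{sec:holes}

Write $K_f$ for the algebraic closure of the field of moduli of $f$. Since $\M_d$ is a geometric quotient with finite stabilizers~\cite{Silverman,LevySpace}, the field $K_f$ is the smallest algebraically closed field over which a conjugate of $f$ is defined. Also, any conjugacy between two maps of degree $d\geq 2$ defined over an algebraically closed field is itself defined over that field. In particular, if $f(0)=0$ then the coefficients of $f$, normalized so that one of them is $1$, have transcendence degree at most $\tau(f)+2$.

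For a separable rational function $G$ and a point $u$, let $e_u$ be the local degree of $G$ at $u$, and $w_u$ the multiplicity of $u$ in the ramification divisor. Then $\sum w_u=2\deg G-2$. We have $w_u=e_u-1$ if $p\nmid e_u$, in which case $u$ is \emph{tame}, and $w_u\geq e_u$ otherwise.

All of our degenerations come from the following lemma (compare the reduction to the nullcone in~\cite[\S3]{Ingram}).

\begin{lemma}\label{lem:val}
Let $R$ be a finitely generated domain over $\Fbar$ of dimension $n+1$, and let $\rho\in R$ be a nonzero non-unit. There is a complete, algebraically closed, non-archimedean field $K\supseteq R$ such that $|R|\leq1$, $|\rho|<1$, and the image of $R$ in the residue field $\widetilde K$ has transcendence degree $n$.
\end{lemma}

\begin{proof}
A minimal prime $\mathfrak p$ over $\rho$ has height one, so $\dim R/\mathfrak p=n$. Localizing the normalization of $R$ at a prime above $\mathfrak p$ gives a discrete valuation ring. Extend its absolute value to an algebraic closure of the fraction field, and complete.
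\end{proof}

Let $K$ be such a field. We use the Berkovich projective line over $K$, with Gauss point $\zeta$. The \emph{directions} at a point $y$ are the components of the complement of $y$. Those at $\zeta$ are the open residue disks $D(u)$ with $u\in\PP^1(\widetilde K)$. A nonconstant $F\in K(z)$ preserves the types of points. At a point $y$ of type II it has a nonconstant \emph{reduction}, obtained by moving $y$ and $F(y)$ to $\zeta$. The reduction describes the action on directions, is compatible with composition, and has degree equal to the local degree of $F$ at $y$. See~\cite[Chapters 2 and 9]{BR}.

Suppose that $F=A/B$ has degree $d$, that $A$ and $B$ are coprime with integral coefficients, and that $G=\widetilde A/\widetilde B$ is nonconstant. Regard $A$ and $B$ as binary forms of degree $d$, and let $s_u$ be the order of $\gcd(\widetilde A,\widetilde B)$ at $u$. Thus $\sum s_u=d-\deg G$. We call $u$ a \emph{hole} if $s_u>0$. A hole is \emph{small} if $s_u<p$, and \emph{large} otherwise. In the following two facts, $e_u$ and $w_u$ refer to $G$, and points are counted with multiplicity.
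\begin{enumerate}
\item[(H1)] A point of the Berkovich line has $s_u+e_u$ preimages in $D(u)$ if it lies in $D(G(u))$, and $s_u$ preimages in $D(u)$ otherwise.
\item[(H2)] If $G$ is separable, then $F$ has $w_u+2s_u$ critical points in $D(u)$.
\end{enumerate}
The first is due to Rivera-Letelier and Faber; see~\cite[\S3]{FaberBerk}, where $s_u$ is called the surplus multiplicity. The second holds because the Wronskian of $(A,B)$ reduces to $\gcd(\widetilde A,\widetilde B)^2$ times the Wronskian of $G$.

\begin{lemma}\label{lem:hole}
Suppose that $G$ is separable, and that $u$ is a critical point of $G$ or a hole, but not a large hole. Then $D(G(u))$ contains a critical value of $F$.
\end{lemma}

\begin{proof}
If $u$ is not a hole, this is immediate from (H1) and (H2). Let $u$ be a small hole. Let $\Omega\subseteq D(u)$ be the component of the complement of $F^{-1}(\zeta)$ that has $\zeta$ in its boundary, and let $y_0=\zeta,y_1,\ldots,y_r$ be its boundary points. By (H1) we have $r\geq1$, and the local degree at each of $y_1,\ldots,y_r$ is at most $s_u<p$. So the reduction of $F$ at every $y_j$ is separable.

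Let $U_j$ be the direction at $y_j$ containing $\Omega$. The complements of the $U_j$ partition the complement of $\Omega$. Hence, if $U_j$ contains $s_j$ preimages of $\zeta$, then $\sum(d-s_j)=d$, that is, $\sum s_j=rd$. By (H1) and (H2) applied at $y_j$, the disk $U_j$ contains at least $2s_j$ critical points. The number of critical points in $\Omega$ is therefore at least
\[
\sum_j2s_j-r(2d-2)=2r>0.
\]
Finally, $F(\Omega)$ is connected, omits $\zeta$, and meets $D(G(u))$, so it lies in $D(G(u))$.
\end{proof}

\section{The critical nullcone}\label{sec:nullcone}

In this section $f$ is separable of degree $d\geq 2$ and defined over $K_f$. Let $a_i$, for $i\in\mathbb Z/\ell\mathbb Z$, be a cycle of exact period $\ell$, with local degrees $e_i$ and multiplier $\lambda$. We first write $f$ in generic coordinates along the cycle.

\begin{lemma}\label{lem:coords}
Over an extension of $K_f$ there are M\"obius coordinates $z_i$ vanishing at $a_i$, a scalar $\mu\neq0$, and coprime polynomials $A_i,B_i$ such that
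\begin{equation}\label{eq:coords}
z_{i+1}\circ f=\mu\,\frac{A_i(z_i)}{B_i(z_i)},\qquad A_i(z)=z^{e_i}+O(z^{e_i+1}),\qquad B_i(0)=1,
\end{equation}
and such that the $\Fbar$-algebra $R$ generated by $\mu$ and the coefficients of all the $A_i$ and $B_i$ has dimension $\tau(f)+\ell+1$. Moreover:
\begin{enumerate}
\item if $\lambda$ is zero or transcendental, then $\mu$ is not a unit of $R$;
\item if $\ell=1$ and $\lambda\neq0$, then $\mu=\lambda$, and the resultant of the degree $d$ forms $A_0,B_0$ is not a unit of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $y_i$ over $K_f$ vanishing at $a_i$. After scaling them we have $y_{i+1}\circ f=\alpha y_i^{e_i}+\cdots$ with $\alpha$ independent of $i$, where $\alpha^\ell=\lambda$ if $\lambda\neq0$ and $\alpha=1$ if $\lambda=0$.

Next choose positive integers $n_i$ for which $c=e_in_i-n_{i+1}$ is independent of $i$. If $\lambda\neq0$, take $n_i=1$ and $c=0$. If $\lambda=0$, take $n_i=c\sum_{j\geq0}(e_i\cdots e_{i+j})^{-1}$, with $c>0$ clearing the denominators. For independent indeterminates $t,b_0,\ldots,b_{\ell-1}$, put
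\[
z_i=t^{-n_i}\frac{y_i}{1+b_iy_i}.
\]
Then~\eqref{eq:coords} holds with $\mu=\alpha t^c$, and $R\subseteq K_f(b_0,\ldots,b_{\ell-1})[t]$. Setting $t=0$ defines a homomorphism $R\to\Fbar[\alpha]$ that sends $(A_i,B_i)$ to $(z^{e_i},1)$. This proves (1) and (2).

Let $E$ be the algebraic closure of the fraction field of $R$. In the coordinate $z_i$ the map $f^\ell$ is defined over $E$, and so its periodic points are $E$-rational. There are infinitely many of these~\cite[\S4.1]{ADS}, and $f$ permutes them. Thus $f$ itself is defined over $E$ in this coordinate. It follows that $K_f\subseteq E$ and that each $z_i$ is defined over $E$. So $E$ contains $t$ and all the $b_i$, which gives the dimension of $R$.
\end{proof}

For the rest of the section, assume that $f$ is PCF and that $\lambda$ is zero or transcendental. Apply Lemma~\ref{lem:val} with $\rho=\mu$. Then $|\mu|<1$, the $A_i$ and $B_i$ are integral, and the coefficients of their reductions have transcendence degree $\tau(f)+\ell$. Put $F_i=A_i/B_i$. Its reduction $G_i=z^{e_i}+\cdots$ is nonconstant, and is separable if $p\nmid e_i$. Let $D_i$ be the open disk $|z_i|<1$, and let $x_i$ be its boundary point.

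When $G_i$ is separable, let $P_i$ be the finite set of its critical points and holes. The next lemma says that, away from large holes, $G_i$ is branched only over $0$ and $\infty$. This is our version of the nullcone condition of~\cite{Ingram}.

\begin{lemma}\label{lem:null}
The disks $D_i$ are pairwise disjoint and the points $x_i$ are distinct. If $G_i$ is separable and $u\in P_i$ is not a large hole, then $G_i(u)\in\{0,\infty\}$.
\end{lemma}

\begin{proof}
On $D_i$ we have $|z_{i+1}\circ f|=|\mu||z_i|^{e_i}$. So under $f^\ell$, every classical point of $D_i\setminus\{a_i\}$ converges to $a_i$ without reaching it. Hence the $D_i$ are disjoint, and the $x_i$ are distinct because $f(x_i)\in D_{i+1}$.

The critical values of $f$ are preperiodic, so none lies in $D_{i+1}\setminus\{a_{i+1}\}$. Each critical value of $F_i$ is therefore $0$, or $\infty$, or of absolute value at least $|\mu|^{-1}>1$. Now apply Lemma~\ref{lem:hole}.
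\end{proof}

Suppose that all the $G_i$ are separable. Given an algebraically closed subfield $k_0\subseteq\widetilde K$, let $L$ be generated over $k_0$ by the coefficients of the $G_i$ and the finite points of the $P_i$. Here $G_i$ is written in lowest terms, with denominator equal to $1$ at $0$. The field $L$ contains the coefficients of $\widetilde A_i$ and $\widetilde B_i$, since their common factor is $\prod_u(1-z/u)^{s_u}$. If $\D$ is the $L$-vector space of $k_0$-derivations of $L$, then
\begin{equation}\label{eq:der}
\tau(f)+\ell\leq\trdeg_{\FF_p}k_0+\dim\D .
\end{equation}
Extend each $\delta\in\D$ to $L(z)$ by $\delta z=0$, and consider the vector field
\[
\xi_{i,\delta}=\frac{\delta G_i}{G_i'}\,\frac{\partial}{\partial z}.
\]
It depends linearly on $\delta$, and it is regular away from the critical points of $G_i$.

For $u\in P_i$, let $T=z-u$, or $T=1/z$ if $u=\infty$. Expand $G_i$, or $1/G_i$ if $u$ is a pole, as $\sum_{j\geq0}g_jT^j$. Then
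\begin{equation}\label{eq:local}
\xi_{i,\delta}=\left(\delta T+\frac{\sum(\delta g_j)T^j}{\sum jg_jT^{j-1}}\right)\frac{\partial}{\partial T},
\end{equation}
where $\delta T$ is $-\delta u$ or $0$, and the denominator has order $w_u$. Among $g_0,\ldots,g_{w_u}$, only the following can be nonzero:
\begin{itemize}
\item the $g_j$ with $p\mid j$ and $e_u\leq j\leq w_u$;
\item the coefficient $g_0$, if $u$ is a large hole (by Lemma~\ref{lem:null}).
\end{itemize}
We call these the \emph{parameters at $u$}. Their number is
\begin{equation}\label{eq:count}
\left\lfloor\frac{w_u}p\right\rfloor-\left\lfloor\frac{e_u-1}p\right\rfloor+
\begin{cases}1&\text{if }s_u\geq p,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $\D_0\subseteq\D$ be the space of derivations that kill every parameter. If $p\nmid e_i$ for all $i$, then $\dim\D_0\leq\ell$. In any case, $\dim\D_0\leq2\ell$.
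\end{lemma}

\begin{proof}
Let $\delta\in\D_0$. By~\eqref{eq:local}, each $\xi_{i,\delta}$ is regular on $\PP^1$, with value $\delta T\,\partial/\partial T$ at each $u\in P_i$. If all the $\xi_{i,\delta}$ vanish, then $\delta$ kills the coefficients of the $G_i$ and the finite points of the $P_i$, so $\delta=0$.

If $p\nmid e_i$, then $\delta G_i=O(z^{e_i+1})$ shows that $\xi_{i,\delta}$ has a double zero at $0$. So it is a multiple of $z^2\partial/\partial z$. If $p\mid e_i$, then $0\in P_i$, so $\xi_{i,\delta}$ vanishes at $0$ and lies in a space of dimension $2$.
\end{proof}

The function $N$ enters through the following inequality.

\begin{lemma}\label{lem:N}
If $G$ is separable of degree $n\geq1$, then $\sum_u\lfloor w_u/p\rfloor\leq N(n)$.
\end{lemma}

\begin{proof}
We may assume that $\infty$ is not critical. Write $G=A/B$ in lowest terms, with $A=\sum_{i=0}^{p-1}z^iA^{[i]}(z^p)$ and likewise for $B$. For $i<j$, the minor $A^{[i]}B^{[j]}-A^{[j]}B^{[i]}$ is a polynomial in $X=z^p$ of degree at most $N(n)$. Some minor is nonzero, since otherwise $G$ would be a function of $z^p$.

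Let $u$ be a critical point and $m=\lfloor w_u/p\rfloor$. Interchanging $A$ and $B$ if necessary, assume that $B(u)\neq0$. Modulo $(z-u)^{w_u+1}$, the function $G$ agrees with a polynomial $g(z^p)$. So $(z^p-u^p)^m$ divides $A-g(z^p)B$, and $(X-u^p)^m$ divides every $A^{[i]}-gB^{[i]}$. It therefore divides every minor, and the inequality follows.
\end{proof}

\begin{lemma}\label{lem:fixed}
Suppose that $\ell=1$, and that $e=e_0$ satisfies $p\nmid e$ or $e=d$. Then $\tau(f)\leq N(d)-\lfloor(e-1)/p\rfloor$.
\end{lemma}

\begin{proof}
If $G_0$ is inseparable, then $p\mid e=d$. In that case $A_0=z^d$, and $\widetilde B_0$ is a polynomial in $z^p$ with constant term $1$. Thus $\tau(f)+1\leq d/p$, which is enough.

Otherwise take $k_0=\Fbar$, and let $b$ be the number of large holes. Then $\deg G_0\leq d-pb$, so $N(\deg G_0)+b\leq N(d)$. By~\eqref{eq:count} and Lemma~\ref{lem:N}, the total number $m$ of parameters is at most $N(d)-\lfloor(e-1)/p\rfloor$.

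If $p\nmid e$, then Lemma~\ref{lem:tangent} gives $\dim\D\leq m+1$. If $p\mid e$, then one of the parameters is the coefficient $g_e=1$ at $u=0$, which every derivation kills. So $\dim\D\leq(m-1)+2$. In both cases~\eqref{eq:der} gives $\tau(f)\leq m$.
\end{proof}

For a longer cycle, adding up the same estimates gives only $\ell N(d)$, because one critical point of $f$ can contribute to the ramification of several $G_i$. To avoid this, we show that the $\xi_{i,\delta}$ are reductions of a single vector field.

\begin{lemma}\label{lem:cycle}
If $p\nmid e_i$ for all $i$, then
\[
\tau(f)\leq\frac{2d-2}p+6(\ell-1).
\]
\end{lemma}

\begin{proof}
Since $N(d)\leq(2d-2)/p$, Lemma~\ref{lem:fixed} allows us to assume that $\ell\geq2$.

\emph{The choice of $k_0$.} Write $z_i=M_i(z_0)$ with $M_i\in\mathrm{SL}_2(K)$ and $M_0=I$. The pairs of forms $(\mu A_i,B_i)$ all represent $f$, so there are scalars $\gamma_i$ with
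\begin{equation}\label{eq:linear}
(\mu A_i,B_i)=\gamma_i\,M_{i+1}M_1^{-1}\circ(\mu A_0,B_0)\circ M_i^{-1}\qquad(1\leq i<\ell).
\end{equation}
Let $E\subseteq K$ be the algebraic closure of the field generated by $\mu$, the $\gamma_i$ and the entries of the $M_i$. Its transcendence degree is at most $1+4(\ell-1)$. Let $k_0$ be its residue field. Since $0<|\mu|<1$, lifts of algebraically independent elements of $k_0$ remain independent when $\mu$ is adjoined to them. Hence
\begin{equation}\label{eq:k0}
\trdeg_{\FF_p}k_0\leq4(\ell-1).
\end{equation}

\emph{Lifting derivations.} Regard~\eqref{eq:linear} as a system of linear equations over $E$ in the coefficients of the $A_i$ and $B_i$. It is equivalent to a system expressing some of the unknowns as integral linear combinations of the others: choose a Pl\"ucker coordinate of the solution space with largest absolute value, and use Cramer's rule. The reduction of this system has coefficients in $k_0$, and $(\widetilde A_i,\widetilde B_i)_i$ satisfies it. So for $\delta\in\D$ the tuple $(\delta\widetilde A_i,\delta\widetilde B_i)_i$ satisfies it too, and lifts to an integral solution $(\dot A_i,\dot B_i)_i$ over $K$.

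By~\eqref{eq:linear}, the pairs $(A_i+\epsilon\dot A_i,B_i+\epsilon\dot B_i)$, with $\epsilon^2=0$, all describe the same first-order deformation of $f$. The vector field
\[
\xi=\frac{\dot A_iB_i-A_i\dot B_i}{A_i'B_i-A_iB_i'}(z_i)\,\frac{\partial}{\partial z_i}
\]
is obtained by applying $(df)^{-1}$ to that deformation, so it does not depend on $i$. Its poles are bounded by the ramification divisor $\mathcal R$ of $f$. In the coordinate $z_i$, it reduces to $\xi_{i,\delta}$.

\emph{Counting poles.} Call a direction at $x_i$ a \emph{node} if it contains some other $x_j$. Let $C_i$ be the union of the remaining directions at $x_i$. For $j\neq i$, the set $C_i$ lies in the direction at $x_j$ containing $x_i$, so the $C_i$ are pairwise disjoint. By Lemma~\ref{lem:null} we have $D_i\subseteq C_i$, and a node containing $x_j$ also contains $D_j$.

There are at most $2(\ell-1)$ nodes in all. Indeed, $\ell-1$ of them point towards $x_0$. Any other node, at $x_i$ say, contains a point $x_j$ such that $x_i$ is the first of the marked points on the path from $x_j$ to $x_0$, and this $x_j$ determines the node.

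For a node $u$ at $x_i$, let $\sigma_u\geq0$ be the largest order of pole of $\xi_{i,\delta}$ at $u$, as $\delta$ ranges over $\D$. We claim that
\begin{equation}\label{eq:poles}
\sum_i\deg(\mathcal R|_{C_i})+\sum_{\text{nodes }u}\sigma_u\leq2d-2.
\end{equation}
As $L$ is infinite, a single $\delta$ attains all the $\sigma_u$. Let $\xi$ be a lift of it as above. Choose $c_i\in\Fbar$ with sum zero and with no vanishing nonempty proper subsum. Let $\omega$ be the differential with a simple pole of residue $c_i$ at each $a_i$, and no other poles. In the coordinate $z_i$, the reduction of $\omega$ has a simple pole at every node, because a node contains a nonempty proper subset of the cycle. So the rational function $\Xi=\omega(\xi)$ has a reduction $\widetilde\Xi_i\in\widetilde K(z)$ whose order of pole at each node $u$ at $x_i$ is at least $\sigma_u$.

Choose $c\in\Fbar$ such that no $\widetilde\Xi_i-c$ vanishes at a node. The degree of $\operatorname{div}(\Xi-c)$ on a direction $u$ at $x_i$ is $\ord_u(\widetilde\Xi_i-c)$, and these orders sum to zero. Its degree on $C_i$ is therefore at least the sum of the $\sigma_u$ over the nodes at $x_i$. The divisor
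\[
\operatorname{div}(\Xi-c)+\mathcal R+\sum_i[a_i]
\]
is effective of degree $2d-2+\ell$. Restricting it to the disjoint sets $C_i\ni a_i$ gives~\eqref{eq:poles}.

\emph{Counting parameters.} If $u\in P_i$ is not a node, then by~\eqref{eq:count} it carries at most $(w_u+2s_u)/p$ parameters. By (H2), these points together carry at most $\sum_i\deg(\mathcal R|_{C_i})/p$ parameters. If $u\in P_i$ is a node, then~\eqref{eq:local} shows that every $\delta\in\D$ kills $g_j$ for $j<w_u-\sigma_u$. This leaves at most $\sigma_u/p+1$ parameters at $u$. By~\eqref{eq:poles} and Lemma~\ref{lem:tangent},
\[
\dim\D\leq\frac{2d-2}p+2(\ell-1)+\ell .
\]
Together with~\eqref{eq:der} and~\eqref{eq:k0}, this proves the lemma.
\end{proof}

\section{Fixed points with algebraic multiplier}\label{sec:algebraic}

Now let $f$ be a separable PCF map of degree $d$ with a fixed point of multiplier $\lambda\in\Fbar^{\times}$. Apply Lemma~\ref{lem:coords} to that point, and then Lemma~\ref{lem:val} with $\rho$ the resultant. After conjugating, $f=\lambda A_0/B_0$ has a separable reduction
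\[
G=\lambda z+O(z^2)\quad\text{of degree }d',\qquad 1\leq d'<d.
\]
The coefficients of $G$ and the holes together have transcendence degree $\tau(f)+1$. Let $b$ be the number of large holes, so that $d-d'\geq pb$.

\begin{lemma}\label{lem:descent}
If $d'=1$, then $\tau(f)$ is at most the number of holes. If $d'\geq2$, then there is a separable PCF map $g$ of degree $d'$ with $\tau(f)\leq\tau(g)+1+b$, and when $b=0$ we may take $g=G$.
\end{lemma}

\begin{proof}
If $d'=1$ then $G=\lambda z/(1+\beta z)$ for some $\beta$, and the claim is clear.

Let $d'\geq2$, and let $Q$ be the finite set of reductions of the critical points of $f$ and of their forward images. By (H2), the set $Q$ contains the holes and the critical points of $G$. If $u\in Q$ is not a large hole, then $G(u)\in Q$. This follows from (H1) when $u$ is not a hole, and from Lemma~\ref{lem:hole} when it is a small hole.

Let $Y$ be the affine variety over $\Fbar$ whose coordinate ring is generated by the coefficients of $G$ and the finite points of $Q$. Then $\dim Y\geq\tau(f)+1$. Shrink $Y$ so that every specialization of $G$ is separable of degree $d'$, with critical points among the specializations of $Q$.

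Choose $y\in Y(\Fbar)$. At $y$ everything is defined over a finite field, so each large hole $u$ satisfies a relation $G^m(u)=G^n(u)$ there, with $m>n$. These $b$ equations define a closed subset of $Y$, and an irreducible component through $y$ has dimension at least $\tau(f)+1-b$. Let $g$ be the specialization of $G$ at the generic point of this component.

Each point of $Q$ either remains in $Q$ under iteration or reaches a large hole, so its specialization is preperiodic for $g$. Hence $g$ is PCF, and these specializations are algebraic over the coefficients of $g$. Since $g(0)=0$, we obtain $\tau(f)+1-b\leq\tau(g)+2$.
\end{proof}

When the degree falls too little for this lemma to be useful, we look for a short repelling cycle. The argument is modelled on the classical use of the Ahlfors islands theorem to produce repelling periodic points.

Say that $u\in\PP^1(\widetilde K)$ is \emph{$m$-active} if there are a point $y\in D(u)$ and an integer $1\leq j\leq m$ with the following properties: $f^j(y)=\zeta$, the reduction of $f^j$ at $y$ is separable, and $f^j$ omits the value $\zeta$ on every direction at $y$ that does not contain $\zeta$.

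\begin{lemma}\label{lem:active}\
\begin{enumerate}
\item Every small hole is $1$-active.
\item If $u$ is a tame point of $G$ that is not a hole, and $G(u)$ is $m$-active, then $u$ is $(m+1)$-active.
\item If six distinct points are $m$-active, then $f$ has a cycle of period at most $2m$ with transcendental multiplier.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a preimage $y\in D(u)$ of $\zeta$ that is as far as possible from $\zeta$. By (H1) its local degree is less than $p$.

(2) Let $y\in D(G(u))$ be as in the definition. The map $f:D(u)\to D(G(u))$ has degree prime to $p$, so $y$ has a preimage $y'\in D(u)$ of local degree prime to $p$. The reduction of $f$ at $y'$ is then separable. In suitable coordinates, $f$ is given on $D(u)$ by a power series on the open unit disk. It therefore maps each direction at $y'$ not containing $\zeta$ onto a direction at $y$ not containing $\zeta$. So $y'$ has the required properties.

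(3) Let $u$ be one of the six points, with $y$ and $j$ as in the definition. Let $H$ be the reduction of $f^j$ at $y$, of degree $n$, and label the direction at $y$ containing $\zeta$ by $\infty$. Write $u\to v$ if $v$ has a preimage other than $\infty$ at which $H$ is unramified. In that case, by (H1), the map $f^j$ sends an open disk of smaller radius in $D(u)$ isomorphically onto $D(v)$.

If $u\not\to v$, then the fibre $H^{-1}(v)$ contributes at least $n/2$ to the ramification divisor of $H$, or at least $(n-1)/2$ if it contains $\infty$. Four such fibres would contribute more than $2n-2$. So $u\not\to v$ for at most three points $v$.

We claim that there are $u$ and $v$ among the six points, possibly equal, with $u\to v\to u$. Suppose that $u\not\to u$ for all six. Then there are at most $12$ ordered pairs of distinct points with $u\not\to v$. As there are $15$ unordered pairs, the claim follows.

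Thus some $f^r$ with $r\leq2m$ maps an open disk of smaller radius in $D(u)$ isomorphically onto $D(u)$. The inverse is a strict contraction. Its fixed point is a fixed point of $f^r$ whose multiplier has absolute value greater than $1$, and so is not in $\Fbar$.
\end{proof}

\begin{lemma}\label{lem:terminal}
Suppose that $d'=1$, or that $b=0$ and $d'\not\equiv0,1\pmod p$. Then
\[
\tau(f)\leq\frac{2d-2}p+42.
\]
\end{lemma}

\begin{proof}
If six points are $4$-active, then $f$ has a cycle of period at most $8$ with transcendental multiplier. All local degrees along it equal $1$, so Lemma~\ref{lem:cycle} gives the bound. Assume from now on that at most five points are $4$-active.

If $d'=1$, there are at most five small holes, and Lemma~\ref{lem:descent} gives $\tau(f)\leq5+(d-1)/p$. In the remaining case, $G$ is PCF and $\tau(f)\leq\tau(G)+1\leq2d'-1$, so we may assume that $d'\geq4$.

For a finite set $S\subseteq\PP^1(\widetilde K)$, let $S^*$ be the set of tame points of $G$ in $G^{-1}(S)$. Counting ramification over $S$ gives $2d'-2\geq d'|S|-|S^*|$. In particular, if $|S|\geq3$ then $|S^*|\geq d'+2\geq6$.

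Let $S_1\neq\emptyset$ be the set of holes, all of which are small, and put $S_{m+1}=S_m\cup S_m^*$. By Lemma~\ref{lem:active}, every point of $S_m$ is $m$-active. Hence $|S_4|\leq5$, which forces $|S_3|\leq2$ and then $S_2=S_3$. So $S=S_2$ has at most two points and contains $S^*$.

Since $p\nmid d'$, every point of $S$ has a tame preimage. It follows that $S^*=S$, that $G$ permutes $S$, and that each $u\in S$ is the only tame point in its fibre. Thus $e_u\equiv d'\not\equiv0,1\pmod p$ for $u\in S$. We have found a cycle of $G$ of period at most $2$, with multiplier zero and local degrees prime to $p$. Lemma~\ref{lem:cycle}, applied to $G$, gives $\tau(f)\leq\tau(G)+1\leq(2d'-2)/p+7$.
\end{proof}

\section{Large families}\label{sec:max}

Write $d=np+r$ with $0\leq r<p$. Let $X$ be the irreducible variety over $\Fbar$ of nonzero rational functions $H=U/V$, in lowest terms, with $\deg U=n$ and
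\[
\deg V=\begin{cases}n&\text{if }r>0,\\ n-1&\text{if }r=0.\end{cases}
\]
In both cases $\dim X=N(d)+1$.

\begin{lemma}\label{lem:sharp}
For all $p$ and $d\geq2$, there is a map as in Theorem~\ref{thm:pointwise}(2) with $\tau(f)=N(d)$. There are also separable PCF maps of degree $d$ with $\tau(f)=N(d)$ and arbitrarily long critical orbits.
\end{lemma}

\begin{proof}
Let $H$ be the generic point of $X$. If $r>0$, take $f=z^rH(z^p)$. Its critical values are the fixed points $0$ and $\infty$. The fixed point $0$ has local degree $r$, and has transcendental multiplier if $r=1$. A conjugacy between two maps of this form preserves $\{0,\infty\}$, so $\tau(f)\geq\dim X-1$.

If $r=0$, take $f=\lambda z+H(z^p)$ with $\lambda$ a new indeterminate. Its only critical value is the fixed point $\infty$, and its finite fixed points have multiplier $\lambda$. Conjugacies between such maps are affine, so $\tau(f)\geq(\dim X+1)-2$. In both cases Lemma~\ref{lem:fixed} gives $\tau(f)=N(d)$.

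For the second claim, define for $H\in X$
\[
f_H=1+z^rH(z^p)\quad\text{if }r>0,\qquad f_H=\frac1{z+H(z^p)}\quad\text{if }r=0.
\]
If $r>0$, the critical values are $v=1$ and the fixed point $\infty$. If $r=0$, the only critical value is $v=0$. So $f_H$ is PCF exactly when $v$ is preperiodic.

The resulting map $X\to\M_d$ has finite fibres. For $r>0$, this is because $1$ and $\infty$ are critical values and $0$ is a preimage of $1$. For $r=0$, the point $0$ is the critical value, $\infty$ is a critical point, and the identity $f_H'=-f_H^2$ is preserved by the scaling $z\mapsto sz$ only if $s^2=1$.

Hence $\tau(f_H)=N(d)+1$ for generic $H$. This map has a fixed point as in Lemma~\ref{lem:fixed}. For $r>0$ we can use $\infty$. For $r=0$, the fixed points are the roots of $zU(z^p)+(z^2-1)V(z^p)$. Their product is transcendental, so one of them, say $a$, is transcendental, and its multiplier is $-a^2$. By Lemma~\ref{lem:fixed}, the generic $f_H$ is not PCF.

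For $i>j\geq0$, the equation $f_H^i(v)=f_H^j(v)$ therefore defines a subset $Z_{ij}\subsetneq X$ all of whose components have dimension $N(d)$. Given $M$, choose a point of $X(\Fbar)$ lying in no $Z_{ij}$ with $i\leq M$. It is defined over a finite field, so it lies on a component of some other $Z_{ij}$. The generic point of that component is a PCF map with $\tau=N(d)$, and the orbit of $v$ under it has more than $M$ points.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We start with two remarks. The inseparable maps of degree $d$ exist only when $p\mid d$, and they form a conjugation-invariant variety of dimension $2d/p+1$. So they satisfy $\tau(f)\leq2d/p-2<N(d)$, and we may restrict to separable maps.

A separable map has a fixed point of local degree prime to $p$. Otherwise there would be $d+1$ distinct fixed points, each of multiplicity at least $2$ in a ramification divisor of degree $2d-2$. So for a separable PCF map $f$, either Lemma~\ref{lem:fixed} gives $\tau(f)\leq N(d)$, or we are in the situation of Section~\ref{sec:algebraic}.

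\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Part (2) is Lemma~\ref{lem:fixed}, and the final assertion is in Lemma~\ref{lem:sharp}. For (1), we prove by induction on $d$, over all fields at once, that
\[
\tau(f)\leq N(d-1)+43.
\]
Note that $N(d)\leq\lfloor(2d-2)/p\rfloor\leq N(d-1)+1$. By the remarks above, we may therefore assume that we are in the situation of Section~\ref{sec:algebraic}. The same inequality settles the cases covered by Lemma~\ref{lem:terminal}, and these include $d=2$.

In the other cases $d'\geq2$, and Lemma~\ref{lem:descent} with the inductive hypothesis gives
\[
\tau(f)\leq N(d'-1)+43+1+b.
\]
If $b\geq1$, then $d\geq d'+pb$ gives $N(d-1)\geq N(d'-1)+2b\geq N(d'-1)+1+b$. If $b=0$, then $d'\equiv0$ or $1\pmod p$, so $N(d-1)\geq N(d')=N(d'-1)+1$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A PCF family with generic member $f$ has dimension at most $\tau(f)$, so the upper bound follows from Theorem~\ref{thm:pointwise}. Conversely, the closure over $\Fbar$ of the class of a PCF map $f$ is an irreducible subvariety of $\M_d$ of dimension $\tau(f)$. Its base change to $k$ is a PCF family whose generic member has the same critical orbit relations as $f$. Lemma~\ref{lem:sharp} now supplies the required families.
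\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char2}]
We show by induction on $d$ that $\tau(f)\leq N(d)=d-1$. Again we may assume that we are in the situation of Section~\ref{sec:algebraic}, and we use Lemma~\ref{lem:descent}. If $d'=1$, then $\tau(f)$ is at most the number of holes, which is at most $d-1$. If $d'\geq2$, then $d-d'\geq\max\{1,2b\}\geq1+b$, and so
\[
\tau(f)\leq(d'-1)+1+b\leq d-1.
\]

For the second assertion, note that in characteristic $2$ the Wronskian of two forms of degree $d$ is the square of a form of degree $d-1$. So the $(2d+1)$-dimensional variety of separable maps has an irreducible finite cover on which all critical points are marked by $d-1$ sections. Lift the generic member of a given PCF family to this cover, and impose on each section an orbit relation that it satisfies there. These $d-1$ equations have a component of dimension at least $d+2$ through the chosen point. The closure of its image in $\M_d$ is a PCF family containing the given one. Its dimension is at least $d-1$, and hence exactly $d-1$.
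\end{proof}

\end{document}
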